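\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{propositionA}{Proposition A}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kb}{\overline K}

\begin{document}
\title{Cluster pictures and wild inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study which cluster pictures come from polynomials over a complete discretely valued field $(K,v)$ of residue characteristic $p$. Bisatt answered this question for tamely ramified splitting fields. Assuming that the residue field is perfect and has more elements than the picture has roots, we give a combinatorial criterion which is sufficient in every degree, and which is also necessary when no inertia orbit has size divisible by $p^2$. This settles the question in all degrees smaller than $p^2$, and in particular for hyperelliptic curves of genus two and three in every odd residue characteristic. The answer depends on $K$ only through $p$ and $v(p)$. In characteristic zero we also obtain classifications in arbitrary degree, for pictures whose clusters are far enough apart.
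\end{abstract}

\maketitle

\section{Introduction}
The distances between the roots of a polynomial $f$ over a valued field form a combinatorial object called the \textit{cluster picture} of $f$. Dokchitser, Dokchitser, Maistret and Morgan showed in \cite{DDMM} that this object governs much of the local arithmetic of the curve $y^2=f(x)$. In order to list the possible behaviours of such curves, one has to know which pictures occur. Over a discretely valued field this is a real restriction, because the Galois group permutes the roots and the distances lie in the value groups of their fields of definition.

This question was studied by Bisatt in \cite{Bis}, who answered it when the splitting field is tamely ramified. Tameness is automatic if the degree is smaller than the residue characteristic $p$. In that case inertia acts through a cyclic group and the roots have Puiseux expansions. From degree $p$ on, both properties can fail.

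For a single Eisenstein polynomial, the wild case belongs to the theory of ramification polygons. Ore found in \cite{Ore} the possible valuations of the discriminant, and Pauli and Sinclair determined in \cite{PS} the possible polygons. These results do not cover other generators of an extension, or the relative position of several factors. Clusters are studied without a tameness assumption by Fiore and Yelton in \cite{FY}, by Muselli in \cite{Mus} and by Cowland Kellock in \cite{CK}, but these works start from a given polynomial. We are not aware of a characterization of the pictures that occur beyond the tame and Eisenstein cases.

Our first goal is to give such a characterization in all degrees smaller than $p^2$. Let $K$ be a complete discretely valued field with $v(K^\times)=\Z$ and with perfect residue field $k$ of characteristic $p>0$. We set
\[
e:=v(p)\qquad\mbox{and}\qquad \kappa:=\frac{pe}{(p-1)^2},
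\]
so that $e=\kappa=\infty$ if $K$ has characteristic $p$.

A \textbf{cluster picture} is a finite set $R$ with at least two elements, called roots, together with a symmetric map $d:R\times R\to\Q\cup\{\infty\}$ such that $d(a,b)=\infty$ exactly when $a=b$, and $d(a,c)\geq\min\{d(a,b),d(b,c)\}$. The roots of a separable polynomial form a cluster picture with $d(a,b)=v(a-b)$. For $a\in R$ and $r\in\Q$, the \textbf{disc} and the \textbf{branch} of \textbf{depth} $r$ around $a$ are
\[
D(a,r):=\{b\mid d(a,b)\geq r\}\qquad\mbox{and}\qquad B(a,r):=\{b\mid d(a,b)>r\}.
\]
The depth is regarded as part of the data. Each disc is partitioned into branches of the same depth, which we call its branches. A \textbf{cluster} is a disc with at least two branches.

Let $\Gamma$ be a group of isometries of $R$. We say that $(R,\Gamma)$ is \textbf{realizable} if there is an isometry of $R$ onto the set of roots of a separable polynomial in $K[x]$ which takes the $\Gamma$-orbits to the orbits of the inertia group. For a disc or branch $S$, let $N(S)$ be the size of its $\Gamma$-orbit. A \textbf{family} at a disc $D$ is an orbit of the stabilizer of $D$ on the branches of $D$. If $D$ has depth $r$, we write the denominator of $N(D)r$ as
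\[
m(D)\,p^{h(D)}\qquad\mbox{with }p\nmid m(D),
\]
and we call $h(D)$ the \textbf{height} of $D$. All these notions depend only on the partition of $R$ into $\Gamma$-orbits.

A \textbf{marking} is a finite $\Gamma$-stable set of branches, which are said to be marked. A \textbf{marked depth} of a root $a$ is a number $r$ for which $B(a,r)$ is marked, and its height is that of $D(a,r)$. Suppose that $a$ has marked depths of positive height, and let $\mu$ be the smallest one. Let $\lambda$ be the minimum of $\mu+e/p$ and of all marked depths of $a$ which are greater than $\mu$ and have height at least $2$. We set
\begin{equation}\label{eqdelta}
\delta:=\lambda+\frac{\lambda-\mu}{p-1}
\end{equation}
and call $[\mu,\delta]$ the first \textbf{block} of $a$. The next block is obtained in the same way from the marked depths greater than $\delta$, and so on. The disc $D(a,r)$ is \textbf{wild} if a block of $a$ ends at $r$. This depends only on the marked depths smaller than $r$, and hence not on the choice of $a$ in the disc. The marking is \textbf{admissible} if the following two conditions hold.
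\begin{description}
\item[(W1)] Every block is bounded, begins at a marked depth of height $1$, and contains no marked depth of height greater than $2$.
\item[(W2)] Let $D$ be a disc, and let $q=p$ if $D$ is wild and $q=1$ otherwise. Every marked family at $D$ has $m(D)q$ elements. There is at most one unmarked family at $D$, and it has $q$ elements.
\end{description}

The marked depths play the role of the exponents of a Puiseux expansion. When there are no blocks, (W2) is the familiar condition on orbits in the tame case. The new feature is that each wild cluster is determined by two smaller depths $\mu$ and $\lambda$, which need not be depths of clusters.

Finally, we call $(R,\Gamma)$ \textbf{moderate} if for all $a\in R$ and $r\in\Q$ the integer
\[
N(B(a,r+\kappa))/N(D(a,r))
\]
is not divisible by $p^2$. Here $N(B(a,\infty))$ means the size of the orbit of $a$. This integer always divides the size of that orbit, so $(R,\Gamma)$ is moderate if no orbit has size divisible by $p^2$. In characteristic zero, a moderate pair can have orbits whose sizes are divisible by arbitrary powers of $p$.

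We can now state our main theorem.
\begin{theorem}\label{main}
Assume that $|k|>|R|$. If $(R,\Gamma)$ has an admissible marking, then it is realizable. Conversely, if $(R,\Gamma)$ is realizable and moderate, then it has an admissible marking.
\end{theorem}

The assumption on $k$ is used only for the first assertion, and it can be arranged by an unramified extension.

\begin{corollary}\label{corsmall}
A cluster picture $R$ with $|R|<\min\{p^2,|k|\}$ comes from a polynomial over $K$ if and only if $(R,\Gamma)$ has an admissible marking for some $\Gamma$. Moreover, two fields whose residue fields have characteristic $p$ and at least $p^2$ elements give the same pictures with fewer than $p^2$ roots if and only if they have the same $e$.
\end{corollary}

The bound $p^2$ is optimal for this criterion (Remark \ref{remsharp}). Our second theorem allows families of any size, provided that the clusters are far apart. In that situation no marking is needed.

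\begin{theorem}\label{spaced}
Assume that $K$ has characteristic zero, that $|k|>|R|$, and that $p=2$ or $e\geq 3$. Assume also that the depths of any two distinct nested clusters of $R$ differ by more than $\kappa$. Then $(R,\Gamma)$ is realizable if and only if for every cluster $D$ there is a power $q=p^j$, with $j\geq0$, such that:
\begin{description}
\item[(H1)] $m(D)$ divides $q-1$;
\item[(H2)] every family at $D$ has $m(D)q$ elements, with at most one exception, which has $q$ elements;
\item[(H3)] $h(D)\leq j$, and $h(D)<j$ if $p=2$ and $j\geq2$.
\end{description}
\end{theorem}

These results do not answer the question for every picture. For pairs that are neither moderate nor covered by Theorem \ref{spaced} we only have a sufficient condition. Every such pair has an orbit of size divisible by $p^2$.

Both directions of Theorem \ref{main} rest on Proposition \ref{step}. When a disc has no point over its field of definition, we replace its center by a polynomial of degree $p$. This is a key polynomial in the sense going back to MacLane \cite{Mac}, and its roots give minimal pairs in the sense of \cite{APZ}; see \cite[Theorem 1.1]{Nov} for the correspondence. We read the distances to its roots from its Hasse derivatives, as in \cite[Proposition 3.1]{Nov} and in the theory of ramification polygons. The proposition describes how this polynomial changes when one enters a branch.

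Section \ref{prelim} contains the facts about Galois actions on discs that we need. Theorem \ref{main} and Corollary \ref{corsmall} are proved in Section \ref{secmain}, and Theorem \ref{spaced} in Section \ref{secspaced}. In an appendix we determine the wild conductors of the hyperelliptic curves with a given picture.

\section{Preliminaries}\label{prelim}

We extend $v$ to an algebraic closure $\Kb$ of $K$, with residue field $\overline k$. Let $K^s\subseteq\Kb$ be the separable closure, let $G=\mathrm{Aut}(\Kb/K)$ and let $I\subseteq G$ be the inertia group. For a finite separable extension $E$ of $K$, we denote the corresponding subgroups by $G_E$ and $I_E$. The ramification index of $E/K$ is $N(E):=[I:I_E]$.

Discs, branches and families in $\Kb$ are defined as in the introduction, with $d(a,b)=v(a-b)$ and with $I$ in place of $\Gamma$. The stabilizer in $G$ of a disc or branch $S$ is open. Its fixed field in $K^s$ is the \textbf{field of definition} $E_S$ of $S$, and $N(S)=N(E_S)$. If $S'\subseteq S$, then $E_S\subseteq E_{S'}$. In particular, $E_{S'}=E_S$ if $S'$ is also stable under $G_{E_S}$. Similarly, $E_S\subseteq K(a)$ for every $a\in S\cap K^s$.

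For $r\in\Q$ consider the one-dimensional $\overline k$-vector space
\[
L_r:=\{x\in\Kb\mid v(x)\geq r\}/\{x\in\Kb\mid v(x)>r\}.
\]

\begin{lemma}\label{graded}
Let $E/K$ be finite and separable, and let $mp^h$, with $p\nmid m$, be the denominator of $N(E)r$.
\begin{enumerate}
\item[(i)] Every non-zero $I_E$-orbit in $L_r$ has $m$ elements.
\item[(ii)] At least $|k|-1$ of these orbits are $G_E$-stable.
\item[(iii)] If $r\in v(E^\times)$, then every $G_E$-fixed element of $L_r$ is the class of an element of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $M=mp^h$, and choose $b\in E$ with $v(b)=Mr$ and $y\in\Kb$ with $y^M=b$. The $m$-th root $y^{p^h}$ of $b$ generates a totally and tamely ramified extension of degree $m$. Hence $I_E$ acts on $L_r$ through a character whose image is the group of $m$-th roots of unity. This proves (i). For each $u\in k^\times$, the $m$ elements $z\in L_r$ such that $z^M$ is $u$ times the class of $b$ form a $G_E$-stable orbit, which proves (ii). For (iii), divide by an element of $E$ of value $r$. Since $k$ is perfect, the fixed field of $G_E$ in $\overline k$ is the residue field of $E$.
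\end{proof}

For $z\in L_r$ we denote by $E_z$ the fixed field of the stabilizer of $z$ in $G_E$. If $z\neq0$, then $N(E_z)=mN(E)$.

The \textbf{Hasse derivatives} of a polynomial $\phi$ are defined by $\phi(x+y)=\sum_l\partial_l\phi(x)y^l$.

\begin{lemma}\label{branches}
Let $q\geq1$ be a power of $p$, let $\phi\in E[x]$ be monic of degree $q$, and let $\alpha$ be a root of $\phi$. Let $r\in\Q$ satisfy
\begin{equation}\label{eqhasse}
v(\partial_1\phi(\alpha))\geq(q-1)r\qquad\mbox{and}\qquad v(\partial_l\phi(\alpha))>(q-l)r\ \mbox{ for }1<l<q.
\end{equation}
Then $D=D(\alpha,r)$ contains all the roots of $\phi$ and is $G_E$-stable, and $v(\phi(x))=q\,v(x-\alpha)<qr$ for $x\notin D$. The polynomial $\phi$ induces a $G_E$-equivariant map from the set of branches of $D$ onto $L_{qr}$. Its fibres have $q$ elements if the first inequality in (\ref{eqhasse}) is an equality, and one element otherwise. The fibre over $0$ consists of the branches which contain a root of $\phi$.
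\end{lemma}
\begin{proof}
The case $q=1$ is clear. Let $q>1$ and choose $t\in\Kb$ with $v(t)=r$. The polynomial $t^{-q}\phi(\alpha+tY)$ is monic with integral coefficients. Its reduction is $Y^q+\eta Y$, where $\eta\neq0$ exactly in the case of equality. The branches of $D$ correspond to the residues of $Y$, and all the assertions follow.
\end{proof}

The branches in the fibre over $0$ will be called \textbf{central}.

\begin{lemma}\label{split}
In Lemma \ref{branches}, assume that equality holds, that $E=E_D$ and that $p^{h(D)}$ divides $q$. If $q>1$, assume also that there is $c\in E$ such that $\mu=v(\alpha-c)$ is smaller than $r$ and $N(E)\mu$ has denominator $q$. Then the central branches form one family of $q$ elements. Every other family at $D$ has $m(D)q$ elements, and at least $|k|-1$ of these are $G_E$-stable. Moreover, every branch $B$ of $D$ contains a point of $E_B$.
\end{lemma}
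\begin{proof}
Take $z\in L_{qr}$. If $z\neq0$, then $qr\in v(E_z^\times)$, so $z$ is the class of some $b\in E_z$ by Lemma \ref{graded}. If $z=0$, we take $b=0$. The reduction computed in the previous proof shows that $\psi=\phi-b$ has exactly one root in each of the $q$ branches over $z$.

If $q>1$, every root $\alpha'$ of $\psi$ satisfies $v(\alpha'-c)=\mu$, and $\mu$ has order $q$ modulo $v(E_z^\times)$. Hence, for any $q$, the polynomial $\psi$ is irreducible over every unramified extension of $E_z$, and $I_{E_z}$ permutes the branches over $z$ transitively. The families at $D$ are therefore the preimages of the $I_E$-orbits in $L_{qr}$, and Lemma \ref{graded} gives the assertions about them.

Let $B$ be the branch containing $\alpha'$. An automorphism which stabilizes $B$ fixes $z$. It therefore permutes the roots of $\psi$ and fixes $\alpha'$. Thus $E_B=E_z(\alpha')$.
\end{proof}

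Polynomials will be built one disc at a time. Let $S$ be a disc or a branch of $R$, and let $S^*$ be a disc or a branch of $\Kb$, respectively, of the same depth. Write $E=E_{S^*}$ and let $\Gamma_S$ be the stabilizer of $S$. We say that $S$ is \textbf{realized in $S^*$} if $E/K$ is totally ramified of degree $N(S)$, and there is an isometry of $S$ onto a $G_E$-stable subset of $S^*\cap K^s$ which takes $\Gamma_S$-orbits to $I_E$-orbits. If this holds for an $S$ containing all the roots, then $E=K$ and $(R,\Gamma)$ is realizable.

Observe that if $B$ belongs to a $G_{E_D}$-stable family of size $n$ at a disc $D$ of $\Kb$, then $E_B/E_D$ is totally ramified of degree $n$.

\begin{lemma}\label{glue}
Let $S$ be a disc of $R$ and $D$ a disc of $\Kb$ of the same depth, such that $E=E_D$ is totally ramified of degree $N(S)$ over $K$. Suppose that the families at $S$ are matched with distinct $G_E$-stable families at $D$ of the same sizes. Suppose also that, in each matched pair, some member $S'$ of the first family is realized in some member $B'$ of the second. Then $S$ is realized in $D$.
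\end{lemma}
\begin{proof}
Consider a matched pair of size $n$, and let $\iota:S'\to B'$ be the given isometry. Choose representatives $\gamma_1,\ldots,\gamma_n$ of $\Gamma_S/\Gamma_{S'}$ and representatives $\sigma_1,\ldots,\sigma_n\in I_E$ of $G_E/G_{E_{B'}}$. Send $\gamma_la$ to $\sigma_l\iota(a)$ for $a\in S'$. Doing this for every family defines a map on $S$. It is an isometry, because on both sides the distance between points of different branches is the common depth. By construction, its image is $G_E$-stable and it takes $\Gamma_Sa$ to $I_E\,\iota(a)$.
\end{proof}

We will also use the following theorem of Ax \cite{Ax}.
\begin{theorem}[Ax]\label{ax}
Assume that $K$ has characteristic zero. Let $E/K$ be finite and let $a\in\Kb$. If $v(\sigma a-a)\geq r$ for every $\sigma\in G_E$, then there is $c\in E$ with $v(a-c)\geq r-\kappa$.
\end{theorem}
Since $a$ has finitely many conjugates, the same statement holds with both inequalities strict.

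\section{Proofs of Theorem \ref{main} and Corollary \ref{corsmall}}\label{secmain}

We first explain how the blocks of a marking can be computed by reading the depths in increasing order. Given a branch $B(a,r)$, discard the marked depths greater than $r$ and compute the blocks of $a$ from the remaining ones. If the last block ends after $r$, the \textbf{state} of $B(a,r)$ is the pair $(\mu,\lambda)$ of that block. Otherwise, and also if there is no block, the state is $0$. To the state $s=(\mu,\lambda)$ we attach the number $\delta$ of (\ref{eqdelta}) and the bound $H(s)=2$. To the state $s=0$ we attach $\delta=\infty$ and $H(s)=1$.

Suppose that $B(a,r_0)$ has state $s$, that $r>r_0$, and that $a$ has no marked depth strictly between $r_0$ and $r$. If $\delta<r$, then $D(a,\delta)$ is wild. If $r\leq\delta$, then no disc around $a$ of depth strictly between $r_0$ and $r$ is wild, and $D(a,r)$ is wild exactly when $r=\delta$. In this case, writing $h=h(D(a,r))$, the state of $B(a,r)$ is
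\begin{equation}\label{eqstate}
\begin{cases}
0&\mbox{if }r=\delta,\\
(r,\,r+e/p)&\mbox{if $B(a,r)$ is marked, $s=0$ and $h\geq1$},\\
(\mu,\,\min\{\lambda,r\})&\mbox{if $B(a,r)$ is marked, $s=(\mu,\lambda)$, $r<\delta$ and $h\geq2$},\\
s&\mbox{otherwise.}
\end{cases}
\end{equation}
Condition (W1) says that the blocks are bounded and that $h\leq H(s)$ whenever $B(a,r)$ is marked.

We will show that polynomials of degree $1$ and $p$ obey the same rule. Let $E/K$ be finite and separable, let $c\in E$ and write $X=x-c$. Consider a polynomial
\begin{equation}\label{eqphi}
\phi=X^p+c_{p-1}X^{p-1}+\ldots+c_0\in E[x]
\end{equation}
with a root $\alpha$ such that $N(E)\mu$ has denominator $p$, where $\mu=v(\alpha-c)$. We set
\begin{equation}\label{eqbeta}
\beta:=\min\Big\{e,\ \min_{0<i<p}\big(v(c_i)-(p-i)\mu\big)\Big\},\qquad
\lambda:=\mu+\frac\beta p,\qquad \delta:=\mu+\frac\beta{p-1}.
\end{equation}
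These numbers satisfy (\ref{eqdelta}). If $\beta$ is finite, then $p\beta\in v(E^\times)$.

\begin{lemma}\label{degreep}
The polynomial $\phi$ is irreducible and $\beta>0$. The inequalities (\ref{eqhasse}) hold with $q=p$ for every rational $r\leq\delta$, and the first one is an equality exactly when $r=\delta$.
\end{lemma}
\begin{proof}
Since $\mu$ has order $p$ modulo $v(E^\times)$, the polynomial $\phi$ is irreducible and $X$ has value $\mu$ at all of its roots. Hence $v(c_i)\geq(p-i)\mu$. Equality is impossible for $0<i<p$, so $\beta>0$. For $0<l<p$ we have
\[
\partial_l\phi=\binom plX^{p-l}+\sum_{l\leq i<p}\binom ilc_iX^{i-l}.
\]
If $\beta=\infty$, these polynomials vanish and we are done. Otherwise, their values at $\alpha$ are at least $\beta+(p-l)\mu$, which is greater than $(p-l)\delta$ when $l>1$. For $l=1$, the values of the non-zero terms are distinct modulo $v(E^\times)$. Therefore $v(\partial_1\phi(\alpha))=\beta+(p-1)\mu=(p-1)\delta$.
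\end{proof}

In particular, if $\delta$ is finite, then any two roots of $\phi$ are at distance $\delta$.

\begin{definition}
Let $B$ be a branch of $\Kb$ of depth $r_0$ and let $E=E_B$. A \textbf{frame of state $0$} for $B$ is a polynomial $\phi=x-c$ with $c\in E\cap B$. A \textbf{frame of state $(\mu,\lambda)$} is a polynomial $\phi$ as in (\ref{eqphi}), together with the point $c$, such that $\alpha\in B$, $\mu\leq r_0$, and
\begin{equation}\label{eqframe}
\beta=e\qquad\mbox{or}\qquad\lambda\leq r_0.
\end{equation}
\end{definition}

Since $B$ is $G_E$-stable, it contains all the roots of its frame, and so $r_0<\delta$. In state $(\mu,\lambda)$, the class of $x-c$ in $L_\mu$ is the same non-zero element for all $x\in B$. This class is fixed by $G_E$, and $B$ contains no point of $E$.

\begin{proposition}\label{step}
Let $B$ be a branch of $\Kb$ of depth $r_0$, with field of definition $E$ and with a frame $\phi$ of state $s$. Let $\alpha$ be a root of $\phi$, let $r\in\Q$ satisfy $r_0<r\leq\delta$, and set $D=D(\alpha,r)$. Let $q=p$ if $r=\delta$ and $q=1$ otherwise. Then $E_D=E$, and the following hold.
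\begin{enumerate}
\item[(i)] The central branches of $D$ form one family of $q$ elements. Every other family has $m(D)q$ elements, and at least $|k|-1$ of these are $G_E$-stable.
\item[(ii)] Let $B'$ be a branch of $D$, and regard it as marked if it is not central. If $B'$ is central or $h(D)\leq H(s)$, then $B'$ has a frame whose state is given by (\ref{eqstate}).
\item[(iii)] If $B'$ is not central and $h(D)>H(s)$, then $p^2$ divides the ramification index of $E(y)/E$ for every $y\in B'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $h=h(D)$. Lemma \ref{branches} applies to $\phi$ and $r$, trivially if $s=0$ and by Lemma \ref{degreep} otherwise. Thus $D$ is $G_E$-stable. Since $D\subseteq B$, we get $E_D=E$.

If $r=\delta$, then $p(p-1)r\in v(E^\times)$ by (\ref{eqbeta}), so $h\leq1$. Lemma \ref{split} now gives (i) and (ii), and (iii) is vacuous.

Assume from now on that $r<\delta$. Then $\phi$ induces a $G_E$-equivariant bijection from the branches of $D$ onto $L_{r\deg\phi}$, and (i) follows from Lemma \ref{graded}. The central branch has field of definition $E$, and $\phi$ is a frame for it. Let $B'$ correspond to an element $z\neq0$, so that $E_{B'}=E_z$. Every $y\in B'$ satisfies $v(\phi(y))=r\deg\phi$. If $h>H(s)$, the order of this value modulo $v(E^\times)$ is divisible by $p^2$, which proves (iii). It remains to find a frame for $B'$ when $h\leq H(s)$.

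Suppose that $s=0$ and $\phi=x-c$. If $h=0$, then $z$ is the class of some $b\in E_z$ by Lemma \ref{graded}, and $x-c-b$ is a frame of state $0$. If $h=1$, then $z^p\in L_{pr}$ is the class of some $b\in E_z$. The roots of $(x-c)^p-b$ lie in $B'$, and this polynomial has $\mu=r$ and $\beta=e$. It is therefore a frame of state $(r,r+e/p)$.

Suppose that $s=(\mu,\lambda)$. Since $h\leq2$, there is a unique $i$ with $0\leq i<p$ and $pr-i\mu\in v(E_z^\times)$. Moreover, $i=0$ if and only if $h\leq1$. The class of $X$ in $L_\mu$ is constant on $D$ and fixed by $G_E$. By Lemma \ref{graded}, there is $b\in E_z$ such that $bX^i$ has class $z$ at every point of $D$. Set
\[
\psi:=\phi-bX^i\in E_z[x].
\]
Since $v(\psi(\alpha))=pr$, some root $\alpha'$ of $\psi$ lies in $D$. Then $\phi(\alpha')=b(\alpha'-c)^i$ has class $z$, so $\alpha'\in B'$. As $N(E_z)/N(E)$ is prime to $p$, the polynomial $\psi$ is of the form (\ref{eqphi}) over $E_z$, with the same $c$ and $\mu$.

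We now compute the number $\beta'$ attached to $\psi$ by (\ref{eqbeta}). If $h\leq1$, only the constant term has changed, and $\beta'=\beta$. If $h=2$, then $i>0$ and
\[
v(b)-(p-i)\mu=p(r-\mu).
\]
When $r>\lambda$ this number is greater than $\beta$, and again $\beta'=\beta$. When $r\leq\lambda$, we have $\lambda>r_0$, so (\ref{eqframe}) gives $\beta=e$. Then $p\lambda=p\mu+e\in v(E^\times)$, and $h=2$ forces $r\neq\lambda$. Hence $p(r-\mu)<\beta$ and $\beta'=p(r-\mu)$, which means that $\lambda$ is replaced by $r$. In every case $\psi$ satisfies (\ref{eqframe}) at depth $r$ and has the state given by (\ref{eqstate}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $(R,\Gamma)$ has an admissible marking. Choose rational numbers $r_0<r_1<\ldots<r_t$ such that $r_1,\ldots,r_t$ include the depths of all clusters and of all marked branches. By (W2), every wild disc is a cluster. We prove the following claim by descending induction on $i$.

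\textit{Let $S$ be a branch of $R$ and $B$ a branch of $\Kb$, both of depth $r_i$. If $E_B/K$ is totally ramified of degree $N(S)$ and $B$ has a frame with the state of $S$, then $S$ is realized in $B$.}

If $i=t$, then $S$ consists of one root. Its state is $0$, because every block ends at the depth of a cluster. We send this root to the root of the frame, which lies in $E_B$.

Let $i<t$ and set $r=r_{i+1}$. The roots in $S$ form a single disc $S_1$ of depth $r$, with $N(S_1)=N(S)$. There is no wild disc of depth strictly between $r_i$ and $r$. Hence $r\leq\delta$, and $S_1$ is wild exactly when $r=\delta$. Let $D$ be the disc of Proposition \ref{step}. It has the same $N$, $m$ and $h$ as $S_1$.

We match the unmarked family at $S_1$, if there is one, with the central family at $D$. There are at most $|R|\leq|k|-1$ marked families at $S_1$, and we match them with distinct non-central $G_{E_B}$-stable families at $D$. The sizes agree by (W2) and Proposition \ref{step}(i). Choose members $S'$ and $B'$ of a matched pair. Then $E_{B'}/K$ is totally ramified of degree $N(S')$. By (W1) and Proposition \ref{step}(ii), $B'$ has a frame with the state of $S'$. The induction hypothesis shows that $S'$ is realized in $B'$. By Lemma \ref{glue}, $S_1$ is realized in $D$, and hence $S$ is realized in $B$. This proves the claim.

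Applying the claim to $i=0$ and to $B=B(0,r_0)$ with the frame $x$, we conclude that $(R,\Gamma)$ is realizable.

For the converse, we may assume that $R$ is the set of roots of a separable polynomial with splitting field $F$, and that $\Gamma$ is the image of $I$. Let $r_0<r_1<\ldots$ be consecutive elements of the discrete group
\[
\Lambda:=\frac1{p(p-1)}\,v(F^\times),
\]
where $r_0<v(a)$ for every $a\in R$. By induction on $i$, we will mark a $G$-stable set of branches of depths $r_1,\ldots,r_i$ with the following properties. Condition (W2) and the bounds on heights in (W1) hold up to depth $r_i$. Moreover, for each $a\in R$, the branch $B(a,r_i)$ of $\Kb$ has a frame with the state of the corresponding branch of $R$. For $i=0$ we mark nothing and use the frame $x$.

Suppose that this has been done for $i$. Choose a branch $B=B(a,r_i)$ of $\Kb$ in each $G$-orbit, with frame $\phi$ of state $s$, and set $E=E_B\subseteq F$. By (\ref{eqbeta}) we have $\delta\in\Lambda\cup\{\infty\}$, so $r:=r_{i+1}\leq\delta$. Let $D=D(\alpha,r)$ be the disc of Proposition \ref{step}. Then $R\cap B\subseteq D$. Indeed, a root $b\in B\setminus D$ would satisfy $r_i<v(b-\alpha)<r_{i+1}$, whereas Lemma \ref{branches} gives
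\[
v(b-\alpha)=\frac{v(\phi(b))}{\deg\phi}\in\Lambda.
\]
Thus the discs of $R$ around $a$ of depth strictly between $r_i$ and $r$ have one branch each, and they are not wild.

We mark the non-central branches of $D$ which meet $R$, together with their $G$-conjugates. The stabilizer $G_E$ of $D$ preserves the central family, so no central branch of $D$ becomes marked. Proposition \ref{step}(i) gives (W2) at $D$.

We claim that $h(D)\leq H(s)$ if some branch $B'=B(b,r)$ of $D$, with $b\in R$, has been marked. Assume otherwise. By Proposition \ref{step}(iii), applied to $y=b$, the integer $N(K(b))/N(D)$ is divisible by $p^2$. If $e=\infty$, this contradicts the assumption that $(R,\Gamma)$ is moderate. If $e<\infty$, let $\rho\geq r$ be the smallest depth for which $p$ divides $N(B(b,\rho))/N(D(b,\rho))$. Then $N(D(b,\rho))/N(D)$ is prime to $p$. Let $E'\supseteq E$ be the field of definition of $B(b,\rho+\kappa)$. Since $(R,\Gamma)$ is moderate, $p^2$ does not divide $N(E')/N(E)$. All the conjugates of $b$ over $E'$ lie in $B(b,\rho+\kappa)$, so Theorem \ref{ax} gives $y\in E'$ with $v(b-y)>\rho\geq r$. Then $y\in B'$, and the ramification index of $E(y)/E$ is not divisible by $p^2$. This contradicts Proposition \ref{step}(iii) and proves the claim.

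Proposition \ref{step}(ii) now provides the required frames for the branches of $D$ which meet $R$. Applying $G$, we obtain frames for their conjugates. This completes the induction.

We stop at an index $i$ for which $r_i$ exceeds the depth of every cluster. For each $a\in R$, the field of definition of $B(a,r_i)$ is then $K(a)$. This branch contains a point of its field of definition, so its frame has state $0$. Hence all blocks are bounded. The discs of greater depth are not wild and have a single unmarked branch. Therefore the marking is admissible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsmall}]
Every pair with $|R|<p^2$ is moderate, so the first assertion follows from Theorem \ref{main}. Admissibility involves $K$ only through $p$ and $e$. It remains to recover $e$ from the pictures.

For a positive integer $n$, let $R_n$ consist of $p$ roots at mutual distance $1/p+n/(p-1)$ and one further root $a$ at distance $1/p$ from them. It has $p+1<p^2$ roots. If $n=e$, it is the picture of $x(x^p-\pi)$, where $\pi$ is a uniformizer of $K$.

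Conversely, suppose that $R_n$ has an admissible marking. The outer cluster has height $1$, and it is not wild because both of its branches are fixed by $\Gamma$. Hence $a$ has no block, and its branch of depth $1/p$ is unmarked. The other branch is then marked, and it begins a block with $\mu=1/p$. This block ends at the inner cluster, so $\lambda=\mu+n/p$ by (\ref{eqdelta}). The depth $\lambda$ has height at most $1$, and therefore $\lambda=\mu+e/p$. Thus $R_n$ occurs if and only if $n=e$.
\end{proof}

\begin{remark}
The mark on the only branch of a disc can be removed unless its depth is the $\mu$ or the $\lambda$ of a block. To find an admissible marking, it is therefore enough to choose the marks at the clusters and one number $\beta=p(\lambda-\mu)$ for each orbit of wild clusters $D$. Here $0<\beta\leq e$ and $pN(D)\beta\in\Z$, so in characteristic zero there are finitely many choices.

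For example, let $p=3$ and consider three roots at mutual distance $1/3$. The only cluster has height $1$, so it must be wild, and $1/3=\mu+\beta/2$ with $\mu\in\frac13\Z\setminus\Z$. This forces $\beta\geq4/3$. Hence this picture does not occur over any unramified extension of $\Q_3$. If $e\geq2$, the marks $\mu=-1/3$ and $\lambda=1/9$ are admissible, and they correspond to the polynomial $x^3+\pi x^2+\pi^{-1}$.
\end{remark}

\begin{remark}\label{remsharp}
Let $K$ have characteristic zero. The clusters of $x^{p^2}-\pi$ have depths
\[
\frac1{p^2}+\frac e{p(p-1)}\qquad\mbox{and}\qquad\frac1{p^2}+\frac e{p-1},
\]
whose denominators are divisible by $p^2$. This picture has no admissible marking, for any $\Gamma$. Indeed, by (W2) the numbers $N(D)$ are prime to $p$ up to the end $\delta$ of the first block of a root. By (W1) and (\ref{eqdelta}), the denominator of $\delta$ is then not divisible by $p^2$, so $\delta$ is not the depth of a cluster. Hence there are no blocks. But then every cluster has a marked branch of height $2$, which is a contradiction.
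\end{remark}

\section{Proof of Theorem \ref{spaced}}\label{secspaced}

We begin by constructing one cluster with a prescribed value of $q$.

\begin{lemma}\label{trinomial}
Assume that $K$ has characteristic zero, and that $p=2$ or $e\geq3$. Let $E/K$ be finite, let $N=N(E)$ and let $q=p^j$ with $j\geq1$. Let $r\in\Q$ be such that $T:=q(q-1)Nr$ is an integer, which is even if $p=2$ and $j\geq2$. Then there is a monic polynomial $\phi\in E[X]$ of degree $q$, with a root $\alpha$, which satisfies (\ref{eqhasse}) with equality in the first inequality. Moreover, $\mu=v(\alpha)$ satisfies $r-\kappa<\mu<r$, and $N\mu$ has denominator $q$.
\end{lemma}
\begin{proof}
If $q=2$ and $T$ is odd, take $\phi=X^2+c_0$ with $Nv(c_0)=T-2Ne$. Then $\mu=r-e$ and $v(\partial_1\phi(\alpha))=r$, as required.

In the other cases we can write
\[
T=(q-1)u+w,\qquad\mbox{with }u,w\in\Z,\quad p\nmid uw,\quad 0<w<\frac{Nep(q-1)}{p-1}.
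\]
Indeed, we need $w\equiv T$ modulo $q-1$ and $w\not\equiv0,T$ modulo $p$. If $p$ is odd, the three smallest positive solutions of the first congruence are distinct modulo $p$ and are at most $3(q-1)$. One of them is suitable, because $e\geq3$. If $p=2$, then $T$ is even. One of the two smallest positive solutions is odd, and it is smaller than $2(q-1)$.

Set $\mu=u/(qN)$ and $\rho=r-\mu$. Then
\begin{equation}\label{eqrho}
0<\rho=\frac w{q(q-1)N}<\frac{ep}{(p-1)q}<\kappa.
\end{equation}
Choose $i$ with $0<i<q$ and $iu\equiv w$ modulo $q$, and note that $p\nmid i$. Take
\[
\phi=X^q+c_iX^i+c_0,\qquad\mbox{where }Nv(c_0)=u\mbox{ and }Nv(c_i)=\frac{w+(q-i)u}q.
\]
Since $v(c_i)+i\mu=q\mu+(q-1)\rho>q\mu$, every root $\alpha$ of $\phi$ has value $\mu$. For $0<l<q$ we have
\[
\partial_l\phi(\alpha)=\binom ql\alpha^{q-l}+\binom ilc_i\alpha^{i-l}.
\]
The second term has value at least $(q-l)\mu+(q-1)\rho$, with equality if $l=1$. Its value is therefore $(q-1)r$ if $l=1$, and greater than $(q-l)r$ if $l>1$.

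For the first term, let $p^{j-n}$ be the largest power of $p$ dividing $l$. Then $\binom ql$ has value $ne$, and $l\geq qp^{-n}$. By (\ref{eqrho}),
\[
(q-l)\rho<\frac{ep(1-p^{-n})}{p-1}=e\left(1+p^{-1}+\ldots+p^{1-n}\right)\leq ne.
\]
Hence the first term has value greater than $(q-l)r$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spaced}]
Assume that $R$ is the set of roots of a separable polynomial and that $\Gamma$ is the image of $I$. After replacing $K$ by the completion of its maximal unramified extension, we may assume that $G=I$. Let $D$ be the disc of $\Kb$ given by a cluster of depth $r$, and write $E=E_D$ and $m=m(D)$.

The branches of $D$ form an affine line over $k$. The group $G_E$ acts on it through a finite group $A$ of affine maps, whose linear parts give the action on $L_r$. Let $V\subseteq A$ be the subgroup of translations, and let $q=p^j$ be its order. By Lemma \ref{graded}, $A/V$ is the group of $m$-th roots of unity.

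If $m=1$, then (H1) and (H2) are clear. If $m>1$, choose an element of $A$ whose linear part $\zeta$ has order $m$, and take its fixed point as the origin. Then $V$ is an $\mathbb F_p(\zeta)$-subspace of $k$, and $A=V\rtimes\langle\zeta\rangle$. The group $\langle\zeta\rangle$ acts freely on the non-zero elements of $V$ and of $k/V$. Hence $m$ divides $q-1$, and every orbit of $A$ other than $V$ has $mq$ elements. This proves (H1) and (H2).

Let $M/E$ be the Galois extension with group $A$. It has degree $mq$ and contains $E_B$ for every branch $B$ of $D$. Suppose that $B$ contains a root. Any two roots in $B$ are at distance greater than $r+\kappa$, so Theorem \ref{ax} gives a point $c_B\in E_B\cap B$. There are at least two such branches $B$ and $B'$, and so
\[
r=v(c_B-c_{B'})\in v(M^\times).
\]
Thus $h(D)\leq j$. Now let $p=2$ and $j\geq2$. The $q$ conjugates of $c_B$ under $V$ are at mutual distance $r$. Every non-trivial element of $V$ permutes them as a product of $q/2$ transpositions, which is an even permutation. The product of their differences, taken over unordered pairs, therefore lies in $M^V$. Its value is $q(q-1)r/2$ and $[M^V:E]=m$, so $h(D)<j$. This proves (H3).

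Conversely, assume (H1)--(H3). Let $S$ be either a branch of a cluster, or the whole of $R$ regarded as a branch whose depth is more than $\kappa$ below the depth of every cluster. Denote its depth by $r_0$. Let $B$ be a branch of $\Kb$ of depth $r_0$ such that $E=E_B$ is totally ramified of degree $N(S)$ over $K$, and such that $B$ contains a point $c\in E$. We show by induction on $|S|$ that $S$ is realized in $B$. The case $S=R$ and $B=B(0,r_0)$ then gives the theorem.

If $S$ consists of one root, we send it to $c$. Otherwise, the roots in $S$ form a cluster $S_1$ of depth $r>r_0+\kappa$. Let $q$ be the power of $p$ attached to $S_1$. If $q=1$, take $\phi=x-c$. If $q>1$, then (H1) and (H3) show that Lemma \ref{trinomial} applies, and we take the resulting polynomial $\phi$ in the variable $X=x-c$.

In both cases, a root $\alpha$ of $\phi$ satisfies $v(\alpha-c)>r_0$. The disc $D=D(\alpha,r)$ is thus contained in $B$, and it is $G_E$-stable by Lemma \ref{branches}. Hence $E_D=E$, and Lemma \ref{split} applies to $D$ by (H3). By (H2) and the inequality $|k|>|R|$, we can match the families at $S_1$ with distinct $G_E$-stable families at $D$ of the same sizes. Every branch of $D$ contains a point of its field of definition, so the induction hypothesis applies to each matched pair. By Lemma \ref{glue}, $S_1$ is realized in $D$, and hence $S$ is realized in $B$.
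\end{proof}

\begin{remark}
The assumption on the depths cannot be omitted. Let $u\in K$ be a unit whose residue is not $1$. The polynomial $(x^p-\pi x-\pi)(x^p-u\pi x-\pi)$ has two clusters of depth $1/(p-1)$ inside a cluster of depth $1/p+1/p^2$. The outer cluster has height $2$, although inertia fixes both of its branches. So (H2) and (H3) cannot both hold. In the language of Theorem \ref{main}, the depth of this cluster is the $\lambda$ of a block with $\mu=1/p$.
\end{remark}

\section*{Appendix: Hyperelliptic curves}

Assume that $p$ is odd. A hyperelliptic curve $y^2=f(x)$ of genus $g$ has $\deg f\leq2g+2$. The tame classification accounts for all such curves when $p>2g+2$. For a large enough residue field, Corollary \ref{corsmall} accounts for all of them when $p^2>2g+2$. This includes every odd $p$ for $g\leq3$, and every $p\geq5$ for $g\leq11$.

The numbers $\mu$ and $\lambda$ also have an arithmetic meaning. By \cite{DDMM}, the wild part of the conductor exponent of the Jacobian is the Swan conductor of the permutation representation on the roots of $f$. Equivalently, it is the sum over the inertia orbits of $v(\Delta)-n+1$, where $n$ is the size of the orbit and $\Delta$ is the discriminant of the field generated by one of its roots over the maximal unramified extension of $K$.

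Suppose that no orbit has size divisible by $p^2$. By (W2), each root $a$ then has at most one block in an admissible marking. We set $\beta_a=p(\lambda-\mu)$ if it has one, and $\beta_a=0$ otherwise.

\begin{propositionA}
Assume that $p$ is odd, that $|k|>|R|\geq5$, and that no $\Gamma$-orbit has size divisible by $p^2$. The wild conductor exponents of the curves $y^2=f(x)$ for which $f$ realizes $(R,\Gamma)$ are exactly the sums $\sum_{a\in R}\beta_a$ given by the admissible markings of $(R,\Gamma)$.
\end{propositionA}
\begin{proof}
Each direction of the proof of Theorem \ref{main} yields a polynomial and a marking whose states are those of the frames. It is enough to prove that, for such a polynomial and marking, the orbit of a root $a$ contributes $n\beta_a$. We may work over the completed maximal unramified extension of $K$. If $a$ has no block, then $p\nmid n$ and the contribution is zero.

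For a finite separable extension $E'/E$ with different $\mathfrak D$ and uniformizers $\pi_{E'}$ and $\pi_E$, set $\ell(E'/E)=v(\mathfrak D)+v(\pi_{E'})-v(\pi_E)$. This number is additive in towers and vanishes for tame extensions. The contribution of the orbit of $a$ is $n\,\ell(K(a)/K)$.

Suppose that $a$ has a block $[\mu,\delta]$. In the notation of Lemma \ref{split}, the branch $B(a,\delta)$ has field of definition $E'=E_z(\alpha')$. This is an extension of degree $p$ of $E_z$, and both $E_z/K$ and $K(a)/E'$ are tame. We can choose $\pi_{E'}=b(\alpha'-c)^u$ with $b\in E_z$ and $p\nmid u$. Since $v(\alpha'-c)=\mu$ and the conjugates of $\alpha'$ over $E_z$ are at mutual distance $\delta$, the conjugates of $\pi_{E'}$ are at mutual distance $v(\pi_{E'})+\delta-\mu$. Therefore
\[
\ell(K(a)/K)=\ell(E'/E_z)=(p-1)(\delta-\mu)=\beta_a.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{APZ} V. Alexandru, N. Popescu and A. Zaharescu, \textit{A theorem of characterization of residual transcendental extensions of a valuation}, J. Math. Kyoto Univ. \textbf{28} (1988), 579--592.

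\bibitem{Ax} J. Ax, \textit{Zeros of polynomials over local fields -- the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem{Bis} M. Bisatt, \textit{Clusters, inertia, and root numbers}, arXiv:1902.08981.

\bibitem{CK} L. Cowland Kellock, \textit{Recovering the cluster picture of a polynomial over a discretely valued field}, arXiv:2410.17148.

\bibitem{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, \textit{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. \textbf{385} (2023), 1213--1322.

\bibitem{FY} L. Fiore and J. Yelton, \textit{Clusters and semistable models of hyperelliptic curves in the wild case}, arXiv:2207.12490.

\bibitem{Mac} S. MacLane, \textit{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

\bibitem{Mus} S. Muselli, \textit{Regular models of hyperelliptic curves}, Indag. Math. \textbf{35} (2024).

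\bibitem{Nov} J. Novacoski, \textit{Key polynomials and minimal pairs}, J. Algebra \textbf{523} (2019), 1--14.

\bibitem{Ore} \O. Ore, \textit{Bemerkungen zur Theorie der Differente}, Math. Z. \textbf{25} (1926), 1--8.

\bibitem{PS} S. Pauli and B. Sinclair, \textit{Enumerating extensions of $(\pi)$-adic fields with given invariants}, Int. J. Number Theory \textbf{13} (2017), 2007--2038.

\end{thebibliography}
\end{document}
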